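\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jac}{jac}
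\DeclareMathOperator{\ini}{in}

\title[Symplectic and Orthogonal Centralisers]{Invariants of Symplectic and Orthogonal Centralisers in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the connected centraliser of an element in the Lie algebra of a classical group in characteristic $p>0$, and let $\h=\Lie(H)$. For general linear groups, and for symplectic groups with $p>2$, Topley proved that $S(\h)^{\h}$ is free over $S(\h)^p$, that $S(\h)^H$ is a polynomial algebra, and that $S(\h)^p$ and $S(\h)^H$ generate $S(\h)^{\h}$. We remove the restriction on $p$ for symplectic groups. In characteristic two the generators are explicit, and their degrees are read off from a bipartition.

For orthogonal groups and every odd $p$, we show that the three assertions are equivalent to one another and to an explicit condition on the Jordan type. The same condition decides whether the centre of $U(\h)$ is free over the $p$-centre, and whether it is generated by the $p$-centre and $U(\h)^H$.
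\end{abstract}

\maketitle

\section{Introduction}

Premet conjectured that the symmetric invariants of a centraliser in a complex reductive Lie algebra of rank $l$ form a polynomial algebra on $l$ generators. This was proved in types $A$ and $C$, and for some orbits in types $B$ and $D$, by Panyushev, Premet and Yakimova \cite{PPY}. A second proof in type $A$ is due to Brown and Brundan \cite{BB}. The conjecture fails in type $E_8$ \cite{Yak2}. Charbonnel and Moreau \cite{CM} verified it for many more orthogonal orbits, including all those in $\mathfrak{so}_N$ with $N\le 13$, and showed that it fails for the partition $(3,3,2,2,2,2)$ in $\mathfrak{so}_{14}$.

In characteristic $p$ every $p$th power is an invariant of the Lie algebra. Following Veldkamp's theorem \cite{Vel} and a question of Kac \cite{Kac}, one asks whether these and the group invariants account for everything. Let $\K$ be algebraically closed of characteristic $p>0$, let $Q$ be one of $GL(V)$, $Sp(V)$, $SO(V)$, of rank $l$, and let $x\in\Lie(Q)$. All groups are reduced. We write $H$ for the identity component of the centraliser $Q_x$, and put
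$$\h=\Lie(H),\qquad S=S(\h)=\K[\h^*].$$
Consider the following statements:
\begin{itemize}
\item[(V1)] $S^{\h}$ is free of rank $p^l$ over $S^p$;
\item[(V2)] $S^H$ is a polynomial algebra on $l$ generators;
\item[(V3)] multiplication $S^p\otimes_{(S^p)^H}S^H\to S^{\h}$ is an isomorphism.
\end{itemize}
Topley \cite[Theorem~1]{Top} proved all three when $Q=GL(V)$, and when $Q=Sp(V)$ and $p>2$. Tikaradze \cite{Tik} later obtained them for the reduction modulo $p\gg0$ of any algebraic Lie algebra which, in characteristic zero, has polynomial invariants and no proper semi-invariants. That result gives no information about a specified prime and has no converse.

Our first theorem shows that Topley's result needs no hypothesis on $p$.

\begin{thm}\label{thmC}
Let $Q=Sp(V)$ and $p=2$. For every $x\in\Lie(Q)$:
\begin{enumerate}
\item $\ind\h=l$;
\item {\rm (V1), (V2)} and {\rm (V3)} hold, and $S^H=S^{Q_x}$;
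\item if $x$ is nilpotent with bipartition $(\mu,\nu)$, then $S^H$ has a system of free generators consisting of $\nu_d$ elements of degree $d$ and $\mu_d$ elements of degree $2d-1$, for each $d\geq 1$.
\end{enumerate}
\end{thm}

The bipartition is defined in Lemma~\ref{normal}. In the setting of \cite{Top} the algebra $\h$ is also the centraliser of $x$ in $\Lie(Q)$. For $p=2$ the latter may be larger, and the theorem is false for it: if $x\ne 0$ is nilpotent in $\mathfrak{sp}_2$, it is abelian of dimension $2$. For $x=0$ the algebra $S^H$ was described by Kac and Weisfeiler \cite{KW}. In general the theorem cannot be obtained by reducing the invariants of \cite{PPY} modulo $2$, since there are new orbits and the degrees change.

Our second theorem determines exactly how far the result extends to types $B$ and $D$ in good characteristic. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ put $s_d=\lambda_1+\dots+\lambda_d$, and consider the condition
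\begin{equation}\tag{$*$}
\text{no even $d<n$ has $\lambda_d<\lambda_1$ with $\lambda_d$, $\lambda_{d+1}$ and $s_d$ all even.}
\end{equation}

\begin{thm}\label{thmO}
Let $Q=SO(V)$ and $p>2$. Let $x\in\Lie(Q)$ have Jordan type $\lambda$ on its generalised null space. The following are equivalent:
\begin{enumerate}
\item $S^{\h}$ is a free $S^p$-module;
\item $S^H$ is a polynomial algebra;
\item $S^{\h}$ is generated by $S^p$ and $S^H$;
\item $\lambda$ satisfies $(*)$.
\end{enumerate}
When they hold, so do {\rm (V1), (V2)} and {\rm (V3)}.
\end{thm}

An index $d$ violating $(*)$ satisfies $d\ge4$, $\lambda_1\geq 3$ and $\lambda_{d+2}\ge2$, and $s_{d+2}$ is even. Hence $\dim V\ge 14$. Conversely $(3,3,2^4,1^{N-14})$ violates $(*)$. So each of (1), (2), (3) holds throughout $\mathfrak{so}_N$ precisely when $N\le13$, whatever the odd prime $p$.

Let $Z(\h)$ be the centre of $U(\h)$, and let $Z_p(\h)$ be the $p$-centre, generated by the elements $y^p-y^{[p]}$ with $y\in\h$.

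\begin{thm}\label{thmU}
In the setting of Theorem~\ref{thmO}, the following are equivalent:
\begin{enumerate}
\item $Z(\h)$ is a free $Z_p(\h)$-module;
\item $Z(\h)$ is generated by $Z_p(\h)$ and $U(\h)^H$;
\item $\lambda$ satisfies $(*)$.
\end{enumerate}
When they hold, the rank in {\rm (1)} is $p^l$, the algebra $U(\h)^H$ is polynomial on $l$ generators, and $Z(\h)\cong Z_p(\h)\otimes_{Z_p(\h)^H}U(\h)^H$.
\end{thm}

We do not treat exceptional groups or orthogonal groups with $p=2$, and we do not prove an enveloping algebra version of Theorem~\ref{thmC}.

Here is an outline of the method. As in \cite{Top}, the positive statements come from a theorem of Skryabin \cite{Skr}, which requires $l$ invariants whose Jacobian locus has codimension two. We present $\h^*$ as a quotient of a space of matrices over $\K[[t]]$ and obtain invariants as coefficients of power series, as is done for Takiff algebras in \cite{RT}. In characteristic two we first use Kato's observation \cite{Kat} that an element of $\mathfrak{sp}(V)$ amounts to a point of the exotic module $V\oplus\Lambda^2V$.

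In the orthogonal case certain coefficients assemble into the square of a Pfaffian, a phenomenon also met in the study of the parabolic Hitchin map \cite{BK}. This costs us some invariants. We recover them from a module $\NN$ over the ring generated by the Pfaffians, and $\NN$ is free exactly when $(*)$ holds. We then show that each of (1), (2), (3) forces $\NN$ to be free. For (3) the argument is a variant of Frobenius splitting \cite{MR}.

\section{Centralisers and Lattices}\label{seclat}

From now on \emph{the symplectic case} means $Q=Sp(V)$ with $p=2$, and \emph{the orthogonal case} means $Q=SO(V)$ with $p>2$. Put $\OO=\K[[t]]$, $\FF=\K((t))$ and $[d]=\{1,\dots,d\}$. For a matrix $X$, let $X[I]$ be the principal submatrix on the set $I$, and write $X[d]$ when $I=[d]$.

For a matrix $c$ over $\FF$, let $c^*$ be $c(t)^\top$ in the symplectic case and $c(-t)^\top$ in the orthogonal case. Call a matrix \emph{skew} if it has the form $c-c^*$; in the symplectic case this means alternating. Let $\Omega$ be a nonsingular skew $r\times r$ matrix with entries in $t\OO$, and let $L=\OO^r$. The module $V_\Omega=L/\Omega L$ carries the nondegenerate forms
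$$\langle u,w\rangle=u^*\Omega^{-1}w\in\FF/\OO,\qquad (u,w)=\Res\langle u,w\rangle\in\K.$$

\begin{lem}\label{lift}
Every isometry of $(\cdot,\cdot)$ commuting with $t$ is induced by some $g\in GL(L)$ with $g\Omega g^*=\Omega$.
\end{lem}

\begin{proof}
The isometry preserves $\langle\cdot,\cdot\rangle$. Any lift $g$ is invertible, because $\Omega L\subseteq tL$. Put $B=g^*\Omega^{-1}g$. Then $B-\Omega^{-1}$ is skew with entries in $t^j\OO$ for some $j\geq0$, so it equals $c-c^*$ for a matrix $c$ over $t^j\OO$. Replace $g$ by
$$g(1-B^{-1}c)=g-\Omega(g^*)^{-1}c.$$
This is another lift, and the new error is $-c^*B^{-1}c$, which vanishes modulo $t^{2j+1}$. Iterating, we obtain in the limit a lift with $g^*\Omega^{-1}g=\Omega^{-1}$.
\end{proof}

\subsection{The Symplectic Case}\label{latC}
The form $(xu,w)$ is symmetric, so $u\mapsto(xu,u)$ is additive and Frobenius semilinear. It therefore equals $(v,u)^2$ for a unique $v\in V$. Define $s\in\End(V)$ by $su=xu+(v,u)v$. Then $(su,u)=0$ for all $u$, and $Q_x=Q_s\cap Q_v$. It follows that $s$ is self-adjoint and that $(s^ju,u)=0$ for all $j\geq 0$. Taking $u=v$, we see that $x$ and $s$ have the same characteristic polynomial.

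The generalised eigenspaces of $s$ are orthogonal, and $Q_x$ is the product of the corresponding groups. Subtracting a scalar from $s$ on an eigenspace does not change the group. \emph{Until Section~\ref{secproofs} we assume that $s$ is nilpotent.}

Let $t$ act on $V$ as $s$. Then $\langle u,w\rangle=\sum_{j\geq0}(u,s^jw)t^{-j-1}$ is a nondegenerate alternating $\OO$-bilinear form with values in $\FF/\OO$. So $V$ is an orthogonal sum of planes $V_1,\dots,V_n$, where $V_i$ is free over $\OO/t^{\lambda_i}$ with a basis $e_i,f_i$ such that $\langle e_i,f_i\rangle=t^{-\lambda_i}$, and $\lambda_1\ge\dots\ge\lambda_n>0$. Thus $V=V_\Omega$, where we identify the alternating matrix $\Omega$ with
$$\Omega=\sum_i t^{\lambda_i}e_i\wedge f_i\in\Lambda^2L.$$
Let $\kk$ be the centraliser of $s$ in $\mathfrak{sp}(V)$. Part (1) below is the normal form of \cite{AH}.

\begin{lem}\label{normal}
The following hold.
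\begin{enumerate}
\item The basis can be chosen so that $v=\sum_it^{\nu_i}e_i$, where both $\nu$ and $\mu=\lambda-\nu$ are partitions. In particular $|\mu|+|\nu|=l$.
\item $\h=\{y\in\kk:yv=0\}$, and $\h^*\cong S^2_\OO(V/\OO v)$ as a $Q_x$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Working in each plane we can arrange that $v=\sum t^{\nu_i}e_i$ with $0\le\nu_i\le\lambda_i$. Choose such a basis with $\sum\nu_i$ minimal. For $i\ne j$ put $m=\max(0,\lambda_j-\lambda_i)$. The automorphism $e_i\mapsto e_i+t^me_j$ of $\bigoplus\OO e_k$ extends to an isometry of $V$. Minimality therefore gives
\begin{equation}\label{nuineq}
\nu_j\le\nu_i+\max(0,\lambda_j-\lambda_i),
\end{equation}
and this says that $\mu$ and $\nu$ are weakly decreasing.

(2) The map $y\mapsto\langle y\,\cdot,\cdot\rangle$ identifies $\End_\OO V$ with the $\FF/\OO$-valued bilinear forms, and $\kk$ with the symmetric ones. The map $b\mapsto b+b^\top$ has kernel $\kk$ and image the alternating forms. Since $Q_s$ is a fibre of the map $g\mapsto\langle g\,\cdot,g\,\cdot\rangle$ from $\End_\OO V$ to the alternating forms, $\dim Q_s\ge\dim\kk$.

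By \eqref{nuineq}, the orbit $Q_sv$ lies in $\bigoplus t^{\nu_j}V_j$. This space is contained in $\kk v$, because $\kk$ contains the algebra $\mathfrak{sl}_2(\OO/t^{\lambda_j})$ acting on $V_j$. Hence
$$\dim H\ge\dim\kk-\dim\kk v=\dim\{y\in\kk:yv=0\}.$$
The last space contains $\h$, so it equals $\h$. Thus $\h=\Hom_\OO(S^2_\OO(V/\OO v),\FF/\OO)$, and taking residues identifies this with the $\K$-dual of $S^2_\OO(V/\OO v)$.
\end{proof}

We lift $v$ to $L$ by the same formula and put $L'=\Omega L+\OO v$. Then $\h^*=S^2L/L'L$.

\subsection{The Orthogonal Case}\label{latO}
\emph{Until Section~\ref{secproofs} we assume that $x$ is nilpotent}, with partition $\lambda$ of $N=\dim V$.

A \emph{run} is a maximal interval $\rho=(a,b]$ of indices on which $\lambda$ is constant. A run with even parts has even length, and we divide it into consecutive \emph{pairs} $\{i,i+1\}$. The other indices are \emph{singles}. Call $d\in\{0,\dots,n\}$ a \emph{cut} if $\{d,d+1\}$ is not a pair. Then $s_d\equiv d\pmod 2$ exactly when $d$ is a cut.

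A run is \emph{Pfaffian} if its parts are even and $a$ is even. Equivalently, $d$ lies in a Pfaffian run when $\lambda_d$ and $s_d$ are even. So $(*)$ fails exactly when, for some even $d$, both $d$ and $d+1$ lie in Pfaffian runs with $a>0$.

Let $E$ be block diagonal, with $1$ at each single and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at each pair, and let $\Omega=\diag(t^{\lambda_i})E$. On $V_\Omega$ the form $(\cdot,\cdot)$ is symmetric, and $t$ is skew-adjoint of type $\lambda$. Nilpotent $O(V)$-orbits are determined by their partitions, so we may take $V=V_\Omega$ and $x=t$. Here $\h$ is the full centraliser of $x$ in $\mathfrak{so}(V)$. The constant block diagonal matrices form a Levi factor $H_0$ of $H$. It has a factor $SO(\rho)$ for each run with odd parts and a factor $Sp(\rho)$ for each run with even parts. For these facts see \cite[\S\S1--3]{Jan}.

The elements of $\End_\OO V$ are the matrices $\Omega c$ with $c_{ij}\in t^{-\min(\lambda_i,\lambda_j)}\OO/\OO$, and $\h$ is given by $c^*=c$. Let $\MM$ be the space of skew matrices over $\OO$. Its elements are
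$$\xi=\xi_0+t\xi_1+t^2\xi_2+\cdots,$$
with $\xi_r$ antisymmetric for even $r$ and symmetric for odd $r$. Let $\MM'\subseteq\MM$ consist of the matrices whose $(i,j)$ entry is divisible by $t^{\min(\lambda_i,\lambda_j)}$ for all $i,j$. The pairing $\Res\tr(c\xi)$ gives
$$\h^*=\MM/\MM',$$
and a lift $g$ as in Lemma~\ref{lift} acts by $\xi\mapsto g\xi g^*$. Let $\tS$ be the coordinate ring of $\MM/t^{2\lambda_1+2}\MM$. It is a polynomial ring over $S$.

\section{The Invariants}\label{secinv}

\subsection{The Symplectic Case}
A bivector $\alpha\in\Lambda^2L$ has divided powers $\alpha^{(j)}\in\Lambda^{2j}L$, whose coordinates are its principal Pfaffians. They are $GL(L)$-equivariant and satisfy
\begin{equation}\label{divided}
(\alpha+u\wedge w)^{(j)}=\alpha^{(j)}+u\wedge w\wedge\alpha^{(j-1)}.
\end{equation}
For $1\le d\le n$ put
$$\omega_d=t^{-\lambda_{d+1}-\dots-\lambda_n}\,\Omega^{(n-d)},\qquad \omega'_d=t^{-\nu_d}\,v\wedge\omega_d .$$
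Both lie in $\Lambda L$. For $\omega'_d$ this holds because, when $|I|=n-d$ and $i\notin I$,
$$\nu_i+\sum_{j\in I}(\nu_j+\mu_j)\ \ge\ (\nu_d+\dots+\nu_n)+(\mu_{d+1}+\dots+\mu_n).$$
Similarly any $n-d+1$ parts of $\lambda$ sum to at least $\lambda_d+\dots+\lambda_n$. Therefore
\begin{equation}\label{kill}
\Omega L\wedge\omega_d\subseteq t^{\lambda_d}\Lambda L,\qquad L'\wedge\omega_d\subseteq t^{\nu_d}\Lambda L,\qquad L'\wedge\omega'_d\subseteq t^{\mu_d}\Lambda L.
\end{equation}

As $p=2$, there is a map $S^2L\to\Lambda^2L$, $\xi\mapsto\bar\xi$, sending $uw$ to $u\wedge w$. We also regard $\xi$ as a quadratic form on $L^*=\Hom_\OO(L,\OO)$. Identify $\Lambda^{2n}L$ with $\OO$ and $\Lambda^{2n-1}L$ with $L^*$, and define
$$\Phi_d(\xi)=\omega_d\wedge\bar\xi^{(d)},\qquad \kappa_d(\xi)=\omega'_d\wedge\bar\xi^{(d-1)},\qquad \Psi_d(\xi)=\xi(\kappa_d(\xi)).$$
Then $\Phi_d,\Psi_d:S^2L\to\OO$ are homogeneous of degrees $d$ and $2d-1$. Let $\Phi_{d,r}$ and $\Psi_{d,r}$ be the coefficients of $t^r$.

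\begin{prop}\label{invC}
The $l$ functions $\Phi_{d,r}$ $(0\le r<\nu_d)$ and $\Psi_{d,r}$ $(0\le r<\mu_d)$ descend to $\h^*$ and are $Q_x$-invariant.
\end{prop}

\begin{proof}
Replace $\xi$ by $\xi+uw$ with $u\in L'$. By \eqref{divided} and \eqref{kill}, $\Phi_d$ is unchanged modulo $t^{\nu_d}$ and $\kappa_d$ is unchanged modulo $t^{\mu_d}$. The linear form $\kappa_d(\xi)$ kills $u$ modulo $t^{\mu_d}$, so $\Psi_d$ is also unchanged modulo $t^{\mu_d}$.

Lift an element of $Q_x$ to $g$ as in Lemma~\ref{lift}. Then $g$ fixes $\Omega^{(n)}$ and $\omega_d$, so $\det g=1$ and $\Phi_d$ is invariant. Since $gv-v\in\Omega L$, the first inclusion of \eqref{kill} gives $g\omega'_d\equiv\omega'_d$ modulo $t^{\mu_d}$. So $\Psi_d$ is invariant modulo $t^{\mu_d}$.
\end{proof}

\subsection{The Orthogonal Case}
For $\xi\in\MM$ put $X=\xi E^{-1}$, and write $\lambda_I=\sum_{i\in I}\lambda_i$. Then
\begin{equation}\label{Cd}
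\det(\xi+y\Omega)=\sum_{d=0}^n y^{n-d}t^{N-s_d}C_d,\qquad C_d=\sum_{|I|=d}t^{s_d-\lambda_I}\det X[I]\in\OO.
\end{equation}
The $C_d$ are invariant under every $g$ with $g\Omega g^*=\Omega$. Let $C_{d,r}$ be the coefficient of $t^r$ in $C_d$. Since $\xi+y\Omega$ is skew and $n\equiv N$, we have $C_{d,r}=0$ unless $r\equiv s_d\pmod 2$. The $C_{d,r}$ with $r<\lambda_d$ are our form of the restricted elementary invariants of \cite{PPY,BB,Top}.

Let $\PP$ be the set of even $d\geq2$ which end a run or lie in a Pfaffian run. Put $A_0=1$, and put $A_d=\Pf\xi_0[d]$ if $d\in\PP$ ends a run. For a Pfaffian run $\rho=(a,b]$, let $E_\rho$ be the $b\times b$ matrix which agrees with $E$ on $\rho\times\rho$ and is zero elsewhere. The remaining $A_d$ are defined by
$$P_\rho(y)=\Pf(\xi_0[b]+yE_\rho)=\sum_{a\le d\le b,\ d\text{ even}}A_d\,y^{(b-d)/2},$$
which agrees with the previous definition at $d=a$ and $d=b$. By \eqref{Cd},
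\begin{equation}\label{squares}
C_{d,0}=A_d^2\ \text{ if $d\in\PP$ ends a run},\qquad \sum_{d=a}^bC_{d,0}\,y^{b-d}=P_\rho(y)^2 .
\end{equation}
As $H$ is connected, every $A_d$ lies in $S^H$.

We also need the next coefficients $T_d=C_{d,\lambda_d}\in\tS$, which do not in general descend to $\h^*$. Put $T_{n+1}=0$, and for a Pfaffian run put
$$T_\rho(y)=\sum_{d=a+1}^{b+1}T_d\,y^{b+1-d}.$$

\begin{lem}\label{shift}
Let $\xi\in\MM$ and $\eta\in\MM'$. When $\xi$ is replaced by $\xi+\eta$:
\begin{enumerate}
\item $C_{d,r}$ is unchanged for $r<\lambda_d$, so these functions lie in $S^H$;
\item $T_\rho(y)$ changes by a multiple of $P_\rho(y)$ in $\K[y]$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $X$ changes by $\eta'=\eta E^{-1}$, whose $(i,j)$ entry is again divisible by $t^{\min(\lambda_i,\lambda_j)}$. Let $|I|=d$ and $j=\max I$. Then $\eta'[I]$ vanishes modulo $t^{\lambda_j}$, so the term of $C_d$ indexed by $I$ changes by a multiple of $t^{s_d-\lambda_{I\setminus j}}$. Since $\lambda_{I\setminus j}\le s_{d-1}$, this proves (1).

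For $a<d\le b+1$ we have $\lambda_{I\setminus j}=s_{d-1}$ exactly when $[a]\subseteq I\setminus j\subseteq[b]$. Only these sets contribute to the change in $T_d$. Each contributes the derivative of $\det X[I]$ at $X(0)$, in the direction of the $t^{\lambda_j}$-coefficient of $\eta'$. Put $G=(\xi_0[b]+yE_\rho)E[b]^{-1}$.

The sets with $j\le b$ together contribute to $T_\rho$ a directional derivative of $y\det G$; the missing set $I=[a]$ has zero derivative. This is a $\K[y]$-combination of entries of $\adj G$. The sets with a fixed $j>b$ contribute a derivative of
$$\det\begin{pmatrix}G&u\\ w&c\end{pmatrix}=c\det G-w(\adj G)u$$
in which only the border $u,w,c$ varies, because $\lambda_j<\lambda_b$. Finally, the determinant and the adjugate of an antisymmetric matrix of even size are divisible by its Pfaffian. So $P_\rho$ divides $\det G$ and $\adj G$.
\end{proof}

Put $o_d=2$ if $d\in\PP$ or $d$ lies in a Pfaffian run. Otherwise let $o_d\in\{0,1\}$ be the parity of $s_d$. Let $\DD$ be the set of $d\le n$ such that $a<d\le b+1$ for some Pfaffian run $(a,b]$. Define the families
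\begin{align*}
\II&=\{A_d:d\in\PP\}\cup\{C_{d,r}: o_d\le r<\lambda_d,\ r\equiv s_d\}\subseteq S^H,\\
\BB&=\II\cup\{T_d:d\in\DD\}\subseteq\tS.
\end{align*}
For $d\in\DD$ we have $\lambda_d\equiv s_d$ and $\lambda_d\geq o_d$.

There are $l=\lfloor N/2\rfloor$ pairs $(d,r)$ with $0\le r<\lambda_d$ and $s_d-r$ even. We have omitted the pairs $(d,0)$ with $d\in\PP$, and those with $d$ odd in a Pfaffian run. Hence
\begin{equation}\label{count}
|\II|=l-m,\qquad\text{where $2m$ is the total length of the Pfaffian runs.}
\end{equation}

\section{Jacobian Loci}\label{secjac}

A finite family $\GG$ of regular functions on a smooth variety is \emph{independent in codimension one} if the locus where their differentials are linearly dependent has codimension at least two. For polynomials, let $\jac\GG$ be the greatest common divisor of the maximal minors of the Jacobian matrix, defined up to a scalar. The condition then reads $\jac\GG=1$.

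Assign integer weights to the variables, and let $\ini F$ be the component of $F$ of lowest weight. A maximal Jacobian minor of $\ini\GG$ is either zero or the initial form of the corresponding minor of $\GG$. Therefore
\begin{equation}\label{degen}
\text{if $\jac(\ini\GG)\neq0$, then $\jac\GG\ne0$ and $\ini(\jac\GG)$ divides $\jac(\ini\GG)$.}
\end{equation}
Our families are homogeneous in the ordinary sense. So $\jac\GG$ is homogeneous, and it is constant as soon as its initial form is. We shall also use the fact that the principal Pfaffians of positive size of a generic alternating matrix are distinct irreducible polynomials.

\subsection{The Symplectic Case}

\begin{prop}\label{jacC}
The invariants of Proposition~\ref{invC} are independent in codimension one on $\h^*$.
\end{prop}

\begin{proof}
The differential at $\xi$ of the map $(\Phi_d,\Psi_d)_{d}:S^2L\to\OO^{2n}$ is $\OO$-linear. By Nakayama's lemma it is surjective if it is surjective modulo $t$, and then all the coefficients have independent differentials at $\xi$. Since $S^2L/t^{\lambda_1}S^2L\to\h^*$ is a linear surjection, it suffices to show that the $2n$ functions $\Phi_{d,0},\Psi_{d,0}$ are independent in codimension one on $S^2(L/tL)$.

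Rename the basis $f_1,e_1,f_2,e_2,\dots$ as $b_1,\dots,b_{2n}$. Write $\xi=\sum_{i\le j}c_{ij}b_ib_j$ and give $c_{ij}$ the weight $i+j$. Let $\Pf_I$ denote the Pfaffian of $\bar\xi[I]$. For $|I|$ odd, let $z_I$ be the vector with entries $\Pf_{I\setminus i}$ for $i\in I$ and zero elsewhere.

Modulo $t$, the function $\Phi_d$ is a linear combination of the $\Pf_I$ with $|I|=2d$, in which $\Pf_{[2d]}$ has coefficient $1$. Likewise $\kappa_d$ is a linear combination of the $z_I$ with $|I|=2d-1$. Here $z_{[2d-1]}$ has coefficient $1$, coming from the term $e_d\wedge\bigwedge_{i>d}(e_i\wedge f_i)$ of $\omega'_d$. The product $c_{ij}\Pf_{I\setminus i}\Pf_{I'\setminus j}$ has weight $\sum_{k\in I}k+\sum_{k\in I'}k$. Hence
$$\ini\Phi_{d,0}=\Pf_{[2d]},\qquad \ini\Psi_{d,0}=\xi(z_{[2d-1]}).$$

Pfaffians do not involve the $c_{ii}$, and these two initial forms involve only indices up to $2d$ and $2d-1$ respectively. So their Jacobian matrix with respect to the variables $c_{2d-1,2d}$ and $c_{2d-1,2d-1}$, $1\le d\le n$, is triangular. Its determinant is $\prod_{d\ge2}\Pf_{[2d-2]}^3$. If for $d\ge2$ we use $c_{2d-2,2d}$ and $c_{2d-2,2d-2}$ instead, the determinant is $\prod_{d\ge2}\Pf^3_{[2d-3]\cup\{2d-1\}}$. These two minors are coprime, and \eqref{degen} finishes the proof.
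\end{proof}

\subsection{The Orthogonal Case}

\begin{prop}\label{jacO}
The family $\BB$ is independent in codimension one.
\end{prop}

We first treat a degenerate family. For a cut $d$ put $\Delta_d=\det\xi[d]$, and if $d$ is even put $\pi_d=\Pf\xi_0[d]$. For a pair $\{d-1,d\}$ define $\Delta_{d-1}$ by
\begin{equation}\label{Delta}
\det\big(\xi[d]+y(0\oplus J)\big)=\Delta_d+y\Delta_{d-1}+y^2\Delta_{d-2}.
\end{equation}
Let $\Delta_{d,r}$ be the coefficient of $t^r$ in $\Delta_d$. Let $\BB_1$ consist of the following functions, for $1\le d\le n$: the $\pi_d$ with $d$ an even cut, the $\Delta_{d,1}$ with $s_d$ odd, and the $\Delta_{d,2}$ with $s_d$ even.

\begin{lem}\label{model}
The family $\BB_1$ is independent in codimension one.
\end{lem}

\begin{proof}
Consider a single or a pair ending at $d$. The members of $\BB_1$ indexed by it depend only on $\xi[d]$. Call the entries of $\xi[d]$ in its rows and columns \emph{new}. By block triangularity, it suffices to show that the Jacobian matrix of these members with respect to the new entries has full rank outside codimension two.

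For odd $j$ let $z_j$ be the vector with entries $(-1)^{i+1}\Pf\xi_0[[j]\setminus i]$. Then $\adj\xi_0[j]=z_jz_j^\top$. For even $j\ge2$ let $G_j=J\oplus\dots\oplus J\oplus t1_2$, a skew matrix of size $j$ at which $\pi_j$ vanishes. There are four cases.

\emph{A single with $d$ odd.} The function is $\Delta_{d,1}=z_d^\top\xi_1[d]z_d$. Its derivative in the last diagonal entry of $\xi_1[d]$ is $\pi_{d-1}^2$, which settles $d=1$. For $d\ge3$ we need one point of full rank on the irreducible divisor $\pi_{d-1}=0$. Take $\xi[d-1]=G_{d-1}$ and last column $(0,\dots,0,u,0)^\top$ with $u\in\K$. Then $\Delta_{d,1}=u^2$, whose derivative is nonzero at $u=1$.

\emph{A single with $d$ even.} The functions are $\pi_d$ and $\Delta_{d,2}$. The first depends only on $\xi_0$, and its gradient in the new entries is $\pm z_{d-1}$. The second has derivative $\Delta_{d-1,1}$ in the last diagonal entry of $\xi_1[d]$, and gradient $\pm2\pi_dz_{d-1}$ in the new entries of $\xi_2$. So the rank is two unless $z_{d-1}=0$ or $\pi_d=\Delta_{d-1,1}=0$. Both loci have codimension at least two.

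\emph{A pair with $d$ odd.} Pad $z_{d-2}$ with two zeros. The coefficient of $t$ in \eqref{Delta} is $(z_d+yz_{d-2})^\top\xi_1[d](z_d+yz_{d-2})$. So the functions are
$$2z_{d-2}^\top\xi_1[d]z_d\qquad\text{and}\qquad z_d^\top\xi_1[d]z_d.$$
Outside codimension two, the last two entries of $z_d$ do not both vanish. Expanding these Pfaffians along their last columns shows that then $z_{d-2}\ne0$. Varying the last $2\times2$ corner of $\xi_1[d]$ now moves the second function and not the first, while varying the other new entries of $\xi_1$ moves the first.

\emph{A pair with $d$ even.} The functions are $\pi_d$, $\Delta_{d-1,2}$ and $\Delta_{d,2}$. Write $\xi[d]=\left(\begin{smallmatrix}G&U\\-U^*&W\end{smallmatrix}\right)$ with $W$ of size two. Suppose first that $\pi_{d-2}\ne0$, so that $\det G=g_0+g_2t^2+\cdots$ with $g_0\neq 0$. Fix $G$ and $U$, and use the Schur complement
$$W+U^*G^{-1}U=\begin{pmatrix}t\alpha(t)&\beta(t)\\-\beta(-t)&t\gamma(t)\end{pmatrix}$$
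as the variable. With subscripts denoting coefficients, the three functions are
$$\pi_{d-2}\beta_0,\qquad 2g_0\beta_2+2g_2\beta_0,\qquad g_0(\alpha_0\gamma_0-\beta_1^2+2\beta_0\beta_2)+g_2\beta_0^2.$$
They have rank three unless $\alpha_0=\gamma_0=\beta_1=0$.

For $d\geq4$ we also need a point of full rank on $\pi_{d-2}=0$. Take $G=G_{d-2}$ and scalars $u,\alpha,\beta$. Let $U$ be zero except for $\diag(u,1)$ in its last two rows, and let $W=\left(\begin{smallmatrix}t\alpha&\beta\\-\beta&0\end{smallmatrix}\right)$. Then \eqref{Delta} equals $u^2+t^2(\alpha+(\beta+y)^2)$. The three functions become $\pm u$, $2\beta$ and $\alpha+\beta^2$, which have rank three.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jacO}]
Let $\BB_0$ consist of the $A_d$ with $d\in\PP$ and the $C_{d,o_d}$ with $1\le d\le n$. Suppose that their differentials are independent at $\xi$. The common kernel of the $d_\xi A_d$ is a $\K[[t^2]]$-submodule of $\MM$. By \eqref{squares}, the differential of $(C_1,\dots,C_n)$ maps it linearly into $\bigoplus_dt^{o_d}\K[[t^2]]$. This map is onto by Nakayama's lemma, so the differentials of $\BB$ are independent at $\xi$. It therefore suffices to prove that $\jac\BB_0=1$.

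Number the singles and pairs from left to right, and let $w_i$ be the number of the one containing $i$. Give the $(i,j)$ entry of each $\xi_r$ the weight $w_i+w_j$. Then $\det X[I]$ has weight $2\sum_{i\in I}w_i$, and the terms of least weight in \eqref{Cd} sum to $\Delta_d$. Using Lemma~\ref{model} for nonvanishing, we get
$$\ini A_d=\pi_d,\qquad \ini C_{d,o_d}=\Delta_{d,o_d}.$$
We have $o_d=0$ exactly when $d$ is even and $d,d+1$ lie in the same run with odd parts. In that case $\Delta_{d,0}=\pi_d^2$. So $\ini\BB_0$ arises from a subfamily of $\BB_1$ by squaring these $\pi_d$, and $\jac(\ini\BB_0)=\prod_{o_d=0}\pi_d$. By \eqref{degen}, $\ini(\jac\BB_0)$ is a product of distinct $\pi_d$ with $o_d=0$.

Fix such a $d$, lying in the run $\rho$. The group $O(\rho)$ fixes $\Omega$, so by \eqref{squares} it fixes each member of $\BB_0$ up to sign. It therefore acts on $\jac\BB_0$ by a character. The sign changes in the coordinates $d$ and $d+1$ are conjugate involutions in $O(\rho)$, so their product $h$ fixes $\jac\BB_0$. As $h$ preserves weights, it fixes the initial form as well. But $h$ negates $\pi_d$ and fixes every other $\pi_j$. Hence $\pi_d$ does not occur in the product, and $\jac\BB_0=1$.
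\end{proof}

\section{The Index}\label{secind}

The index $\ind\h$ is the least dimension of a stabiliser in $\h$ of a point of $\h^*$. In the orthogonal case Yakimova \cite{Yak1} proved that $\ind\h=l$, over any infinite field of characteristic other than two. The next argument adapts her choice of linear form.

\begin{prop}\label{index}
In the symplectic case $\ind\h\le l$.
\end{prop}

\begin{proof}
Take $\xi=\sum a_ie_if_i\in S^2_\OO V$ with distinct $a_i\in\K^\times$. The stabiliser of its image in $\h^*=S^2_\OO V/vV$ is $\{y\in\h:y\xi\in vV\}$.

We compute the map $y\mapsto y\xi$ on $\kk$, which is a direct sum of cyclic $\OO$-modules with the following generators. On $V_i$ we have the identity $1_i$ and the maps $f_i\mapsto e_i$ and $e_i\mapsto f_i$. They send $\xi$ to $0$, $a_ie_i^2$ and $a_if_i^2$. For $i<j$, write $\{u,u'\}=\{e_i,f_i\}$ and $\{w,w'\}=\{e_j,f_j\}$. We have the map
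$$u'\mapsto w,\qquad w'\mapsto t^{\lambda_i-\lambda_j}u,$$
which kills the other basis vectors and has annihilator $t^{\lambda_j}\OO$. It sends $\xi$ to $(a_i+a_jt^{\lambda_i-\lambda_j})uw$, a unit multiple of $uw$.

So the kernel of $y\mapsto y\xi$ is $\bigoplus\OO1_i$. It meets $\h$ in $\bigoplus t^{\mu_i}\OO1_i$, which has dimension $|\nu|$. Moreover, no element of $\kk\xi$ involves a monomial $e_jf_j$.

Since $\nu_i+\mu_j\ge\min(\lambda_i,\lambda_j)$ for all $i,j$, we have $t^{\mu_j}vV_j=0$ in $S^2_\OO V$. Suppose that $v\sum_j(c_je_j+c'_jf_j)\in\kk\xi$. The coefficient of $e_jf_j$ gives $c'_j\in t^{\mu_j}\OO$, so $c_j'vf_j=0$. Hence $\kk\xi\cap vV\subseteq\sum_j\OO ve_j$, and this space has dimension at most $|\mu|$. The stabiliser therefore has dimension at most $|\mu|+|\nu|=l$.
\end{proof}

\section{The Remaining Orthogonal Invariants}\label{secmod}

In this section we work in the orthogonal case and construct the $m$ invariants missing from \eqref{count}. Put $R=\K[A_d:d\in\PP]$ and $\Pi=\prod_{d\in\PP}A_d$.

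\begin{lem}\label{pfaff}
The following hold.
\begin{enumerate}
\item $R$ is a polynomial ring on the $A_d$, and $S$ and $\tS$ are free $R$-modules with bases containing $1$.
\item $\Pi^{p-1}$ involves a monomial all of whose exponents are less than $p$.
\item The irreducible factors in $S$ of a nonzero element of $R$ lie in $S^H$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomials of $A_d$ correspond to perfect matchings on $d$-element subsets of $[n]$. Summing over the edges $\{i,j\}$ of such a matching gives $\sum(i+j)\geq\frac d2(d+1)$. Hence $\sum(i+j)^2\ge\frac d2(d+1)^2$, with equality only if $i+j=d+1$ on every edge. That matching does occur in $A_d$. So in a suitable monomial order the leading monomials of the $A_d$ are squarefree and pairwise coprime. This gives (2). It also shows that the $A_d$ form a homogeneous regular sequence, which gives (1).

A connected group without nontrivial characters fixes the irreducible factors of each of its invariants. This applies to the unipotent radical of $H$. It also applies to the group obtained from $H_0$ by enlarging each $SO(\rho)$ to $SL(\rho)$, which acts on $\MM/\MM'$ and fixes every $A_d$. This proves (3).
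\end{proof}

Let $\EE$ be the set of even $d<n$ such that $a\le d\le b$ for some Pfaffian run $(a,b]$. Let $R^\DD$ and $R^\EE$ be free modules with bases $\theta_d$ and $\epsilon_d$, and put $\theta_{n+1}=\epsilon_n=0$. Define an $R$-linear map $\psi:R^\DD\to R^\EE$ by equating coefficients of $y$ in
\begin{equation}\label{psi}
\sum_{d=a+1}^{b+1}\psi(\theta_d)\,y^{b+1-d}=P_\rho(y)\sum_{a\le d\le b,\ d\text{ even}}\epsilon_d\,y^{(b-d)/2}
\end{equation}
for every Pfaffian run $\rho=(a,b]$. Two adjacent runs both prescribe $\psi(\theta_{b+1})=A_b\epsilon_b$, so the definition is consistent. The map is homogeneous for the degrees $\deg A_d=d/2$, $\deg\theta_d=d$ and $\deg\epsilon_d=1+d/2$. Let $\NN$ be its kernel and $\CC$ its cokernel.

\begin{lem}\label{uk}
For $k=\sum k_d\theta_d\in\NN$, the function $u_k=\sum k_dT_d$ lies in $S^H$.
\end{lem}

\begin{proof}
It is invariant under the lifts of elements of $H$, so we need only prove invariance under translation by $\MM'$. We may check this at points $\xi$ with $\Pi(\xi)\neq0$.

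By Lemma~\ref{shift}, $T_\rho$ changes by $P_\rho(y)\sum r_dy^{(b-d)/2}$ for some scalars $r_d$, indexed by the even $d\in[a,b]$. The changes in $T_{a+1}$ and $T_{b+1}$ are $A_ar_a$ and $A_br_b$. So adjacent runs give the same scalar at their common end, and $r_n=0$ if $b=n$. Thus the change in $T_d$ is the value of $\psi(\theta_d)$ at $\epsilon=r$, and the change in $u_k$ is the value of $\psi(k)=0$.
\end{proof}

\begin{prop}\label{free}
The $R$-module $\NN$ has rank $m$. It is free if and only if $(*)$ holds.
\end{prop}

\begin{proof}
By McCoy's theorem, a polynomial with an invertible coefficient is not a zero divisor on $M[y]$, for any module $M$. Apply this to \eqref{psi} after inverting a coefficient of $P_\rho$. We find that, in $\CC$, each $\epsilon_d$ occurring in \eqref{psi} is killed by a power of each coefficient of $P_\rho$. In particular $\CC$ is a torsion module, and $\NN$ has rank $|\DD|-|\EE|$. The map $d\mapsto d+1$ identifies $\EE$ with the odd elements of $\DD$, so this rank is $m$.

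The graded module $\NN$ is free exactly when $\CC$ has projective dimension at most two.

Suppose that $(*)$ fails at $d$. The runs whose relations involve $\epsilon_d$ are those containing $d$ or $d+1$. They have $a>0$, so all coefficients of their $P_\rho$ have positive degree. Hence $\epsilon_d\neq0$ in $\CC$. It is killed by powers of the three variables $A_{d-2},A_d,A_{d+2}$. So $\CC$ has an associated prime of height at least three, and its projective dimension is at least three.

Suppose that $(*)$ holds. Then the Pfaffian runs with $a>0$ have length two, and no two of them are adjacent. If there is a Pfaffian run with $a=0$, then its $P_\rho$ is monic, and its relations say exactly that its $\epsilon_d$ vanish. So $\CC$ is a direct sum of modules, one for each Pfaffian run with $a>0$, each presented by a matrix over $\K[A_a,A_{a+2}]$. Its projective dimension is therefore at most two.
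\end{proof}

\section{Proof of the Main Theorems}\label{secproofs}

\subsection{Skryabin's Criterion and the Symplectic Case}
We use the following case of \cite[Theorem~5.4(i)]{Skr}.

\begin{thm}[Skryabin]\label{skr}
Let $\h$ be a restricted Lie algebra of index $l$, and let $X\subseteq\h^*$ be a nonempty affine open subset. If $F_1,\dots,F_l\in\K[X]^{\h}$ are independent in codimension one on $X$, then $\K[X]^{\h}$ is free over $\K[X]^p$, with basis the monomials $F^\alpha$ for $0\le\alpha_i<p$.
\end{thm}

The next deduction is the one made in \cite{Top}.

\begin{lem}\label{crit}
Suppose that $\ind\h\le l$, and that $F_1,\dots,F_l\in S^H$ are homogeneous and independent in codimension one. Then $\ind\h=l$, $S^H=\K[F_1,\dots,F_l]$, and {\rm (V1)--(V3)} hold.
\end{lem}

\begin{proof}
The differentials at a point lie in its stabiliser, so $\ind\h=l$. Theorem~\ref{skr} gives $S^{\h}=\bigoplus S^pF^\alpha$, which is (V1). Taking $H$-invariants gives $S^H=\bigoplus(S^H)^pF^\alpha$, and (V3) follows. By induction on degree, the $F_i$ generate $S^H$. They are algebraically independent because their differentials are generically independent.
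\end{proof}

For a direct product of groups, the algebras $S^p$, $S^{\h}$ and $S^H$ are the tensor products of those of the factors. So (V1)--(V3) pass to products, with $l$ and the index additive.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \S\ref{latC} we may assume that $s$, or equivalently $x$, is nilpotent. Propositions~\ref{invC}, \ref{jacC} and \ref{index} verify the hypotheses of Lemma~\ref{crit}. The generators are $Q_x$-invariant and have the stated degrees.
\end{proof}

\subsection{The Orthogonal Case}
Assume first that $x$ is nilpotent. Let $k_1,\dots,k_m\in\NN$ be homogeneous and linearly independent over $R$, and put
$$\GG=\II\cup\{u_{k_1},\dots,u_{k_m}\}\subseteq S^H.$$
By \eqref{count}, this family has $l=\ind\h$ members. Modulo the differentials of the $A_d$, we have $du_k\equiv\sum k_j\,dT_j$. So Proposition~\ref{jacO} gives:
\begin{equation}\label{GG}
\parbox{0.85\textwidth}{outside codimension two, the differentials of $\GG$ are independent wherever the matrix $(k_1,\dots,k_m)$ has rank $m$.}
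\end{equation}

\begin{lem}\label{summand}
The following hold.
\begin{enumerate}
\item The map $k\mapsto u_k$ makes $\NN$ a direct summand of each of the $R$-modules $S^{\h}$ and $S^H$.
\item The $A_d$ with $d\in\PP$ are linearly independent in $S^H_+/(S^H_+)^2$, where $S^H_+$ is the ideal of invariants without constant term.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in S^{\h}$. At a general point, $dz$ lies in the stabiliser, which is spanned by the differentials of $\GG$. Hence
$$dz=\sum_{F\in\BB}z_F\,dF$$
for unique rational functions $z_F$, and $D(z)=\sum_{d\in\DD}z_{T_d}\theta_d$ is killed by $\psi$. By Cramer's rule and Proposition~\ref{jacO}, every $z_F$ lies in $\tS$. Each map $z\mapsto z_F$ is a derivation.

Since $\tS$ is flat over $R$, the map $D$ takes values in $\tS\otimes_R\NN$. It kills $R$, so it is $R$-linear, and $D(u_k)=1\otimes k$. Composing with an $R$-linear retraction $\tS\to R$ gives (1). For (2), the functional $z\mapsto z_{A_d}(0)$ kills $(S^H_+)^2$, takes the value $1$ on $A_d$, and kills the other $A_j$.
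\end{proof}

\begin{lem}\label{gor}
The $S^{\h}$-module $\Hom_{S^p}(S^{\h},S^p)$ is free of rank one.
\end{lem}

\begin{proof}
The ring $Z=S^{\h}$ is the intersection of $S$ with a subfield of its fraction field, so it is normal. It is finite over $S^p$. The module in question is therefore reflexive of rank one, and defines a divisor class of $Z$.

Let $f\in R$ be a nonzero maximal minor of $(k_1,\dots,k_m)$. By \eqref{GG} and Theorem~\ref{skr}, $Z[f^{-1}]$ is free over $S[f^{-1}]^p$ on the monomials in $\GG$ with exponents less than $p$. Its dual is then generated over $Z[f^{-1}]$ by the coefficient of $\prod_{F\in\GG}F^{p-1}$. So the class becomes trivial when $f$ is inverted.

By Lemma~\ref{pfaff}(3), each irreducible factor $q$ of $f$ in $S$ lies in $Z$. Since $qS\cap Z=qZ$, it is a prime element of $Z$. Thus every prime divisor of $Z$ containing $f$ is principal, and the class is trivial.
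\end{proof}

\begin{prop}\label{split}
If $S^{\h}$ is generated by $S^p$ and $S^H$, then $S^H$ is free over $R$.
\end{prop}

\begin{proof}
Let $\tau:S^{\h}\to S^p$ generate the module of Lemma~\ref{gor}. The units of $S^{\h}$ are scalars, so $\tau$ is unique up to a scalar. Hence it is homogeneous, and $H$ acts on it by a character.

By Lemma~\ref{pfaff}(2) and homogeneity, some $S^p$-linear map $S\to S^p$ sends $\Pi^{p-1}$ to $1$. Restricting it to $S^{\h}$, we get $\tau(z\Pi^{p-1})=1$ for some $z\in S^{\h}$. By hypothesis $z=\sum g_i^py_i$ with $g_i\in S$ and homogeneous $y_i\in S^H$. One of the homogeneous elements $\tau(y_i\Pi^{p-1})$ must then be a nonzero constant. So there is $y\in S^H$ with
$$\tau(y\,\Pi^{p-1})=1.$$
This forces the character to be trivial, and hence $\tau(S^H)\subseteq(S^H)^p$.

List the $A_d$ with $d\in\PP$ as $a_1,a_2,\dots$. Suppose that $a_iw=\sum_{j<i}a_jw_j$ in $S^H$. Multiplying by $yw^{p-1}\Pi^{p-1}/a_i$ gives
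$$w^p\,y\,\Pi^{p-1}\in\sum_{j<i}a_j^p\,S^H.$$
Applying $\tau$, we obtain $w^p\in\sum_{j<i}a_j^p(S^H)^p$, and so $w\in\sum_{j<i}a_jS^H$. Thus the variables of $R$ form a regular sequence on the non-negatively graded module $S^H$, which is therefore free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmO}]
Let $x$ be nilpotent. If $(*)$ holds, then by Proposition~\ref{free} we may take $k_1,\dots,k_m$ to be a basis of $\NN$. The module $R^\DD/\NN$ is torsion free, hence locally free in codimension one. So the matrix $(k_1,\dots,k_m)$ has rank $m$ outside codimension two in $\operatorname{Spec}R$. By flatness the same is true in $\h^*$. Now \eqref{GG} and Lemma~\ref{crit} give (V1)--(V3), and with them (1), (2) and (3).

Conversely, by Proposition~\ref{free} it is enough to show that each of (1), (2), (3) makes $\NN$ free. We use Lemma~\ref{summand}(1) in each case.

If (1) holds, then $S^{\h}$ is free over $R^p$, so $\NN$ is projective over $R^p$. It is then a maximal Cohen--Macaulay $R$-module or zero, and it is free by the Auslander--Buchsbaum formula.

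If (2) holds, then any minimal set of homogeneous generators of $S^H$ is algebraically independent. By Lemma~\ref{summand}(2), there is such a set containing the $A_d$. So $S^H$ is free over $R$, and $\NN$ is projective and graded, hence free.

If (3) holds, then $S^H$ is free over $R$ by Proposition~\ref{split}, and again $\NN$ is free.

Finally let $x$ be arbitrary. Decomposing $V$ into generalised eigenspaces gives $H=H'\times H''$. Here $H'$ is a product of centralisers in general linear groups, and $H''$ is the connected centraliser of an orthogonal nilpotent element of type $\lambda$. The group $H'$ satisfies (V1)--(V3) by \cite[Theorem~1]{Top}, so $(*)$ implies them for $H$.

Each of (1), (2), (3) also descends from $H$ to $H''$. For (1), the module $S(\h'')^{\h''}$ is a graded direct summand of $S^{\h}$ over $S(\h'')^p$. For (2), the algebra $S^H$ is a polynomial ring over $S(\h'')^{H''}$, so the latter is regular and graded, hence polynomial. For (3), apply the augmentation $S(\h')\to\K$. This reduces the theorem to the nilpotent case.
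\end{proof}

\subsection{The Centre of the Enveloping Algebra}
We use Mil'ner's symmetrisation map, as in \cite{FP} and \cite{Top}. A filtration argument would transfer only the positive statements. To transfer the negative ones, we check that the map is linear over the $p$-centre.

\begin{proof}[Proof of Theorem~\ref{thmU}]
Let $\phi:U(\h)\to\End V$ be the natural representation, and let $\dagger$ denote the adjoint with respect to $(\cdot,\cdot)$. The map $\varpi(u)=\frac12(\phi(u)-\phi(u)^\dagger)$ is an $H$-equivariant projection of $U(\h)$ onto $\h$. For $y_1,\dots,y_r\in\h$ put
$$\sigma(y_1\cdots y_r)=\sum_{\{I_1,\dots,I_j\}}\varpi(y_{I_1})\cdots\varpi(y_{I_j})\in S.$$
The sum runs over the set partitions of $[r]$, and $y_I$ is the ordered product in $U(\h)$. Exchanging two adjacent factors affects only the partitions in which they share a block. So this formula respects the defining relations of $U(\h)$.

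The resulting map $\sigma:U(\h)\to S$ is $H$-equivariant and filtered, and it induces the identity on associated graded spaces. It is therefore bijective, and it takes $Z(\h)$ onto $S^{\h}$ and $U(\h)^H$ onto $S^H$.

Let $y\in\h$, and consider the word $y^py_1\cdots y_r$. Cyclically permuting its first $p$ positions permutes the set partitions without changing the corresponding terms. So only the fixed partitions contribute. In a fixed partition, the first $p$ positions are either all singletons or all in one block. Since $\phi(y)^p=\phi(y^{[p]})$, we obtain
$$\sigma\big((y^p-y^{[p]})u\big)=y^p\,\sigma(u)\qquad\text{for all }u\in U(\h).$$
Thus $\sigma$ restricts to an algebra isomorphism $Z_p(\h)\to S^p$, and it is a module isomorphism with respect to this identification.

Consequently, statements (1) and (2) are equivalent to statements (1) and (3) of Theorem~\ref{thmO} respectively. Likewise (V1) and (V3) give the rank and the tensor product decomposition. Finally, $U(\h)^H$ is commutative with associated graded algebra $S^H$, so (V2) shows that it is polynomial on $l$ generators.
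\end{proof}

\end{document}
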